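\documentclass[aps,prl]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bpi}{\mbox{\boldmath $\Pi$}}
\newcommand{\bsig}{\mbox{\boldmath $\sigma$}}
\newcommand{\balp}{\mbox{\boldmath $\alpha$}}

\begin{document}
\large

\title{Arbitrary Spin Relativistic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac oscillator has a Galilean counterpart for every spin $S$, with a spin-orbit term whose coefficient is $1/S$. The construction of a special relativistic theory having this limit has remained an open problem beyond spin one. It is shown here that there is such a theory for all $S$, with an interaction which is a polynomial in the Poincar\'e generators of the free particle. It can therefore be inserted in the Bargmann-Wigner equations as a differential operator, of third order whatever the spin, which preserves both their constraints and their invariant scalar product. The complete spectrum is obtained in closed form and is real for all values of the oscillator frequency. The particle levels and time evolution are shown to tend to those of the Galilean oscillator, whose infinite ground state degeneracy is made finite by relativity.
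\end{abstract}

\maketitle

\section{I Introduction}

The Dirac oscillator \cite{MS} results when the momentum ${\bf p}$ in the free Dirac equation is replaced by ${\bf p}-iM\omega{\bf r}\beta$. Its nonrelativistic limit was carried over to all spins by Hagen \cite{Hagen}, who made the corresponding replacement in the first order Galilean equation for a symmetric multispinor. In units $\hbar=c=1$ the Hamiltonian which remains after elimination of the dependent components is
\be
H_G={{\bf p}^2\over 2M}+{1\over 2}M\omega^2{\bf r}^2-{3\over 2}\omega-\omega\kappa,
\qquad \kappa={\lambda\over S}\,{\bf S}\cdot{\bf L}.
\label{HG}
\ee
Here $\lambda=1$ in the minimal theory with $6S+1$ components, other values of $\lambda$ require additional components, and $\kappa=0$ for $S=0$. With $\kappa$ also denoting its eigenvalue $\lambda[j(j+1)-\ell(\ell+1)-S(S+1)]/2S$, the levels are
$${\cal E}=\omega(2n+\ell-\kappa),\qquad n,\ell=0,1,2,\ldots$$
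The problem left open in \cite{Hagen} is to find a special relativistic theory, with further interaction terms if need be, of which (\ref{HG}) is the limit.

For spins zero and one there are the Duffin-Kemmer-Petiau oscillators \cite{NB}, as well as a variant without spin-orbit coupling \cite{KTY}. The arbitrary spin proposal of Moshinsky and del Sol Mesa \cite{Sol} has no Galilean limit, as was pointed out in \cite{Hagen}, while the Dirac-Dowker oscillator \cite{Dvo} has a spectrum of the spin one-half type. No solution appears to be known for $S>1$. The difficulty is that a higher spin equation contains constraints, and an interaction is apt either to contradict them \cite{FP} or to destroy the positivity of the scalar product \cite{JS}. One can of course let $(M^2+2MH_G)^{1/2}$ act on a canonical wave function, but this merely restates the Galilean result in nonlocal variables and supplies no covariant wave equation.

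In this work the interaction is required to be a polynomial in the Poincar\'e generators of the free particle. Such an operator acts on the covariant field as a differential operator and cannot disturb its constraints. It will be shown that for every $S$, every $\omega>0$, and $0\le\lambda\le1$ there is a Hermitian Hamiltonian of this kind which has the Galilean limit (\ref{HG}) and whose particle spectrum consists precisely of the levels
\be
H_{n\ell jS}=-M+{\omega^2\over 8M}\Big(2n+\ell+{3\over 2}+\zeta\Big)^2\ \ge\ M,
\label{levels}
\ee
where
\be
\zeta=\Big[\big(\ell+{\textstyle{1\over2}}\big)^2+(\nu-1)^2-(\nu-1)(2\kappa+1)\Big]^{1/2},
\qquad \nu={4M\over\omega}.
\label{zeta}
\ee

Two ingredients come from earlier work. The use of the geometry of the mass hyperboloid to define an oscillator, and the momentum variable ${\bf q}$ employed below, are familiar from the spinless quasipotential models \cite{quasi}. The operator ${\bf R}$ conjugate to ${\bf q}$ has the form of Kempf's minimal length coordinate \cite{Kempf}, for which the spinless \cite{Chang} and spin one-half \cite{QT} oscillators have been solved. What is new is that, for one particular value of the deformation parameter, an oscillator of this type is a polynomial in the Poincar\'e generators for every spin. No modification of quantum mechanics is involved.

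Section {\bf II} treats spin zero and solves the radial problem which recurs in all cases. Section {\bf III} takes up spins one-half and one, where it is found that the Galilean spin-orbit term cannot in general be retained unaltered. The general result is derived in section {\bf IV}.

\section{II A relativistic spin zero oscillator}

A spinless particle is described by a function $\xi({\bf p})$ with norm $\int|\xi|^2d^3p/E$, where $E=({\bf p}^2+M^2)^{1/2}$. The generators are $P^0=E$, ${\bf P}={\bf p}$, ${\bf L}=-i{\bf p}\times\nabla_p$, and the boost ${\bf K}_0=iE\nabla_p$. One defines
$$F={E+M\over 2M},\qquad {\bf q}=F^{-1/2}{\bf p},$$
so that
$$E=M+{{\bf q}^2\over 2M},\qquad F=1+{{\bf q}^2\over 4M^2},\qquad {\bf p}^2=4M^2F(F-1),\qquad {d^3p\over E}={F^{1/2}\over M}\,d^3q.$$
The kinetic energy thus has exactly its Galilean form in terms of ${\bf q}$. The role of the coordinate is taken by
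$${\bf R}=iF^{1/4}\,\nabla_q\,F^{3/4},$$
which is Hermitian for this measure. Since $\nabla_qF={\bf q}/2M^2$, it satisfies
$$[R_i,q_k]=iF\delta_{ik},\qquad {\bf R}\times{\bf q}=-{\bf q}\times{\bf R}=F{\bf L},\qquad {\bf R}\times{\bf R}=-{i\over 2M^2}F{\bf L}.$$
The combination $\bpi={\bf q}-iM\omega{\bf R}$ consequently obeys
\be
\bpi^\dagger\cdot\bpi={\bf q}^2+M^2\omega^2{\bf R}^2-3M\omega F,\qquad
\bpi^\dagger\times\bpi=2iM\omega\Big(1-{1\over\nu}\Big)F{\bf L}.
\label{pipi}
\ee
The spin zero Hamiltonian is taken to be
$$H=M+{1\over 2M}\bpi^\dagger\cdot\bpi=E+{1\over2}M\omega^2{\bf R}^2-{3\over2}\omega F.$$

To see that this is a polynomial in the generators one sets $|{\bf q}|=2M\tan\theta$ with $0\le\theta<\pi/2$. Then
$$F={1\over\cos^2\theta},\qquad |{\bf p}|={2M\sin\theta\over\cos^2\theta},\qquad F{\partial\over\partial|{\bf q}|}={1\over 2M}\partial_\theta,\qquad E{\partial\over\partial|{\bf p}|}={\cos\theta\over2}\,\partial_\theta.$$
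In terms of $g=w\xi$, where $w=F^{3/4}\tan\theta=\sin\theta\,(\cos\theta)^{-5/2}$, the norm is a constant times $\int|g|^2d\theta\,d\Omega$. Acting on $g$, the radial part of $4M^2{\bf R}^2$ is $-\cot\theta\,\partial_\theta\tan^2\theta\,\partial_\theta\cot\theta$ and its angular part is $4M^2F^2{\bf L}^2/{\bf q}^2$. Thus
\be
4M^2{\bf R}^2=-\partial_\theta^2+2F+{F^2\over F-1}{\bf L}^2
=-\partial_\theta^2+{{\bf L}^2\over\sin^2\theta}+{{\bf L}^2+2\over\cos^2\theta}.
\label{Rtheta}
\ee
Similarly the radial part of $4{\bf K}_0\cdot F{\bf K}_0$ is $-w^{-1}\partial_\theta w^2\partial_\theta w^{-1}=-\partial_\theta^2+w''/w$ and its angular part is $4FE^2{\bf L}^2/{\bf p}^2$, which gives
$$4{\bf K}_0\cdot F{\bf K}_0=-\partial_\theta^2+{35F-9\over4}+{(2F-1)^2\over F-1}{\bf L}^2.$$
Upon subtraction the denominator $F-1$ cancels, and there follows
\be
M^2{\bf R}^2={\bf K}_0\cdot F{\bf K}_0-{1\over4}(3F-1)\Big({\bf L}^2+{9\over4}\Big).
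\label{R0}
\ee
Although neither ${\bf q}$ nor ${\bf R}$ is a polynomial in the generators, $H$ is therefore seen to be one.

By (\ref{Rtheta}) and $E+M=2MF$, the Hamiltonian in each partial wave takes the P\"oschl-Teller form \cite{PT}
\be
H=-M+{\omega^2\over 8M}T,\qquad
T=-\partial_\theta^2+{\ell(\ell+1)\over\sin^2\theta}+{\zeta^2-{1\over4}\over\cos^2\theta},
\label{T}
\ee
with $\zeta^2=\ell(\ell+1)+{9\over4}+\nu^2-3\nu$. This is (\ref{zeta}) with $\kappa=0$. For any $\zeta\ge0$ the functions
\be
g_n=(\sin\theta)^{\ell+1}(\cos\theta)^{\zeta+1/2}P_n^{(\ell+1/2,\,\zeta)}(\cos2\theta)
\label{gn}
\ee
satisfy $Tg_n=(2n+\ell+{3\over2}+\zeta)^2g_n$ by the differential equation of the Jacobi polynomials. By the completeness of those polynomials they form an orthogonal basis of $L^2(0,\pi/2)$.

It remains to specify the domain. Here and below, $H$ on particle states is the self-adjoint operator defined by closing its quadratic form on smooth $\xi({\bf p})$ of compact support (the Friedrichs extension). The wave functions $w^{-1}g_nY_{\ell m}$ are normalizable solutions of the differential equation and are smooth at ${\bf p}=0$, so one need only check that they lie in the closure of the form. For $g=g_0f$ vanishing near $\pi/2$ the form of $T$ is
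$$\int_0^{\pi/2}g_0^2\Big[|f'|^2+\big(\ell+{\textstyle{3\over2}}+\zeta\big)^2|f|^2\Big]d\theta.$$
The weight $g_0^2$ vanishes at $\pi/2$ with the power $2\zeta+1\ge1$. There are therefore smooth cutoffs $\eta_\epsilon$, which vanish near $\pi/2$ and tend boundedly to one, such that $\int g_0^2\eta_\epsilon'^{\,2}d\theta\to0$ (a logarithmic cutoff serves when $\zeta=0$). Hence $\eta_\epsilon g_n$ converges to $g_n$ in the form norm. The functions (\ref{gn}) are thus a complete set of eigenfunctions, and (\ref{T}) has exactly the levels (\ref{levels}).

\section{III Spin one-half and spin one relativistic oscillators}

For nonzero spin, $\xi$ has $2S+1$ components and the same norm as before. The rotation and boost generators become \cite{Foldy}
\be
{\bf J}={\bf L}+{\bf S},\qquad {\bf K}={\bf K}_0+{{\bf p}\times{\bf S}\over E+M}.
\label{gens}
\ee
Since ${\bf K}_0\times{\bf p}=E{\bf L}$, the spatial part of the Pauli-Lubanski vector is
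$${\bf W}\equiv P^0{\bf J}-{\bf K}\times{\bf P}=M{\bf S}+{{\bf p}\,({\bf p}\cdot{\bf S})\over E+M}.$$
Using ${\bf P}\cdot{\bf J}={\bf p}\cdot{\bf S}$ one infers that for any spin
\be
{\bf S}\cdot{\bf L}={{\bf W}\cdot{\bf J}\over M}-S(S+1)-{({\bf P}\cdot{\bf J})^2\over 2M^2F}.
\label{SL}
\ee

In the spin one-half case one takes $H=M+(\bsig\cdot\bpi^\dagger)(\bsig\cdot\bpi)/2M$. In the spin one case $\xi$ is a vector, and the Galilean equations of \cite{Hagen} suggest
$$(H-M)\xi={1\over 2M}\big[\bpi^\dagger(\bpi\cdot\xi)-\bpi^\dagger\times(\bpi\times\xi)\big].$$
With $(S_k)_{ij}=-i\epsilon_{kij}$ in the latter case, both definitions can be written as
\be
H=M+{1\over 2M}\Big[\bpi^\dagger\cdot\bpi+{i\over S}\,{\bf S}\cdot(\bpi^\dagger\times\bpi)\Big].
\label{Hmin}
\ee
By (\ref{pipi}) the effect of spin is to add the term $-\omega(1-1/\nu)F\kappa$, with $\lambda=1$. Because this is proportional to $1/\cos^2\theta$, it leaves the form (\ref{T}) intact and merely adds $-2(\nu-1)\kappa$ to $\zeta^2$. This yields (\ref{zeta}).

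For $j=\ell+S$ one has $\kappa=\ell$ and $\zeta=|\nu-\ell-{3\over2}|$, while for $j=\ell-S$ one has $\kappa=-\ell-1$ and $\zeta=\nu+\ell-{1\over2}$. The levels then reduce to
$$H_{n\ell jS}=M+{\cal E}+{{\cal E}^2\over 8M},$$
provided in the first case that $\ell\le\nu-{3\over2}$. For spin one-half this agrees with the eigenvalues of the corresponding deformed operator in \cite{QT}. The remaining spin one states have $j=\ell$ and $\zeta^2=(\ell+{1\over2})^2+\nu(\nu-1)$.

The factor $F$ which accompanies the spin-orbit term is essential. It is clear from (\ref{SL}) that $F\,{\bf S}\cdot{\bf L}$ is a polynomial in the generators. For spin one-half so is ${\bf S}\cdot{\bf L}$ itself, since $({\bf P}\cdot{\bf J})^2={\bf p}^2/4=M^2F(F-1)$. For spin one and all higher spins it is not.

To prove this one uses the $(S,0)$ spinor which is obtained from $\xi$ by a boost from rest to momentum ${\bf p}$. On this spinor ${\bf J}={\bf L}+{\bf S}$ and ${\bf K}={\bf K}_0\pm i{\bf S}$, the sign depending on the convention for chirality. Since $E\nabla_pE={\bf p}$, any polynomial in the generators takes a constant spinor $\varphi$ into one of the form $A({\bf p})+EB({\bf p})$, with $A$ and $B$ polynomials. If ${\bf S}\cdot{\bf L}$ were such an operator, (\ref{SL}) would imply for each $\varphi$ a relation
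$$({\bf p}\cdot{\bf S})^2\varphi=(E+M)(A+EB)=MA+({\bf p}^2+M^2)B+E(A+MB).$$
As $E$ is not a rational function of ${\bf p}$, this requires $A=-MB$ and hence $({\bf p}\cdot{\bf S})^2\varphi={\bf p}^2B$. At the complex momentum ${\bf p}=(1,i,0)$ this polynomial identity gives $(S_1+iS_2)^2=0$, which is false for $S\ge1$.

It follows that for $S\ge1$, and for $f$ a polynomial, $f(E)\,{\bf S}\cdot{\bf L}$ is a polynomial in the generators if and only if $f(-M)=0$. The factor $F$ is the one of lowest degree which meets this condition and equals one at rest.

\section{IV The extension to arbitrary spin}

For general $S$ one writes $\xi$ as a totally symmetric spinor with $2S$ two-valued indices and introduces $4S$ dependent components $\chi$. The minimal Galilean equations of \cite{Hagen} are then replaced by
\begin{eqnarray*}
\Big(i{\partial\over\partial t}-M\Big)\xi_{a_1\ldots a_{2S}}+{1\over 2S}\sum_{i=1}^{2S}\bsig_{a_ir}\cdot\bpi^\dagger\,\chi^r_{a_1\ldots a_{i-1}a_{i+1}\ldots a_{2S}}&=&0,\\
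2M\chi^r_{a_1\ldots a_{2S-1}}+\bsig_{ra_{2S}}\cdot\bpi\,\xi_{a_1\ldots a_{2S}}&=&0.
\end{eqnarray*}
The average of $\bsig$ over the $2S$ indices is ${\bf S}/S$. Elimination of $\chi$ therefore gives (\ref{Hmin}) for every $S$, and $H-M$ is nonnegative since its expectation value is $2M\|\chi\|^2$. The nonminimal theories are included by taking $\lambda$ times this Hamiltonian plus $1-\lambda$ times the spin independent one of section {\bf II}. The result is
\be
H=E+{1\over2}M\omega^2{\bf R}^2-{3\over2}\omega F-\omega\Big(1-{\omega\over 4M}\Big){\lambda\over S}\,F\,{\bf S}\cdot{\bf L},
\label{H}
\ee
which satisfies $H\ge M$ for $0\le\lambda\le1$.

It must now be shown that (\ref{H}) is a polynomial in the generators (\ref{gens}). This has been done for the last term, but (\ref{R0}) expresses ${\bf R}^2$ through ${\bf K}_0$ and ${\bf L}$, which are no longer generators. One notes that
$${\bf K}_0\cdot({\bf p}\times{\bf S})=({\bf p}\times{\bf S})\cdot{\bf K}_0=E\,{\bf S}\cdot{\bf L},\qquad ({\bf p}\times{\bf S})^2={\bf p}^2S(S+1)-({\bf P}\cdot{\bf J})^2,$$
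so that
$${\bf K}\cdot F{\bf K}={\bf K}_0\cdot F{\bf K}_0+(2F-1)\,{\bf S}\cdot{\bf L}+(F-1)S(S+1)-{({\bf P}\cdot{\bf J})^2\over 4M^2F}.$$
Removal of the last term by means of (\ref{SL}) gives
$${\bf K}_0\cdot F{\bf K}_0={\bf K}\cdot F{\bf K}+{{\bf W}\cdot{\bf J}\over 2M}-\Big(2F-{1\over2}\Big){\bf S}\cdot{\bf L}-\Big(F-{1\over2}\Big)S(S+1).$$
This is inserted in (\ref{R0}) together with ${\bf L}^2={\bf J}^2-2{\bf S}\cdot{\bf L}-S(S+1)$. The total coefficient of ${\bf S}\cdot{\bf L}$ is then
$$-\Big(2F-{1\over2}\Big)+{1\over2}(3F-1)=-{1\over2}F.$$
The constant part, which section {\bf III} shows to be inadmissible, has cancelled. One obtains
\be
M^2{\bf R}^2={\bf K}\cdot F{\bf K}+{{\bf W}\cdot{\bf J}\over 2M}-{1\over2}F\,{\bf S}\cdot{\bf L}-{1\over4}(3F-1)\Big({\bf J}^2+{9\over4}\Big)-{1\over4}(F-1)S(S+1),
\label{Rpoly}
\ee
where
\be
F\,{\bf S}\cdot{\bf L}=F\Big[{{\bf W}\cdot{\bf J}\over M}-S(S+1)\Big]-{({\bf P}\cdot{\bf J})^2\over 2M^2},\qquad F={P^0+M\over 2M}.
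\label{SLpoly}
\ee
Equations (\ref{H})--(\ref{SLpoly}) display $H=P^0+V$ as a polynomial in the generators. It is Hermitian and is invariant under rotations, space reflection, and time reversal.

The covariant wave equation can now be written down. Let $\psi$ be a totally symmetric multispinor with $2S$ four-valued indices, and let $h_a=\balp_a\cdot{\bf p}+\beta_aM$ act on the $a$th of them. The free Bargmann-Wigner equations \cite{BW} are $i\partial_t\psi=h_a\psi$ for all $a$. They impose the constraints $h_a\psi=h_b\psi$, which leave $2(2S+1)$ components for each momentum. The solutions of either sign of the frequency carry the irreducible representation of mass $M$ and spin $S$, the positive frequency one being (\ref{gens}). At a fixed time the generators are the differential operators ${\bf P}={\bf p}=-i\nabla$ and
$$P^0={1\over 2S}\sum_ah_a,\qquad {\bf J}={\bf r}\times{\bf p}+{1\over2}\sum_a\bsig_a,\qquad {\bf K}={\bf r}P^0-{i\over2}\sum_a\balp_a.$$
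Each of them preserves the symmetry of $\psi$ and the constraints. This is immediate except for ${\bf K}$. In that case $\{h_a,\balp_a\}=2{\bf p}$ shows that for a constrained $\psi$
$$h_a{\bf K}\psi=\Big[{\bf r}(P^0)^2-i{\bf p}-{i\over2}\sum_b\balp_bP^0\Big]\psi,$$
which is independent of $a$. On the constrained multispinors the generators are Hermitian with respect to the invariant scalar product $(\psi,\psi')=\int d^3r\,\psi^\dagger\beta_2\cdots\beta_{2S}\psi'$. This is positive for positive frequencies and has the sign $(-1)^{2S+1}$ for negative ones.

Substitution of these generators in (\ref{H})--(\ref{SLpoly}) makes $V$ a differential operator of at most third order, with coefficients at most quadratic in ${\bf r}$. (One uses the fact that ${\bf W}$ is of first order with constant coefficients.) The relativistic oscillator is defined by
\be
\big[\gamma_1^\mu p_\mu-M-\gamma_1^\mu u_\mu V\big]\psi=0,
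\label{BW}
\ee
where $u^\mu=(1,{\bf 0})$ is the four-velocity of the center of force and the Dirac matrices act on the first index. As with the Dirac oscillator, the equation holds in an arbitrary frame when time components are understood as projections on $u^\mu$, and ${\bf r}$ as the displacement from the world line of the center orthogonal to $u^\mu$.

Since $\psi$ is symmetric and $V$ commutes with permutations of the indices, (\ref{BW}) implies $i\partial_t\psi=(h_a+V)\psi$ for every $a$. The differences of these equations are the free constraints, and their average is $i\partial_t\psi=H\psi$. Because $H$ preserves the constraints, no further conditions arise and the number of independent components is that of the free field. The evolution equation follows from the real action $\int dt\,(\psi,(i\partial_t-H)\psi)$ for constrained $\psi$, and it conserves the free scalar product. The loss of positivity found in \cite{JS} therefore cannot occur. For $S=0$ the same construction applies to the Klein-Gordon field and its time derivative.

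The particle spectrum is found exactly as in section {\bf III}, since (\ref{H}) reduces for given $\ell$ and $j$ to (\ref{T}) with $\zeta$ given by (\ref{zeta}). The largest eigenvalue of ${\bf S}\cdot{\bf L}$ is $S\ell$. The smallest is $-S(\ell+1)$ for $\ell\ge S$ and $-\ell(S+1)\ge-S(\ell+1)$ for $\ell<S$. Thus $|2\kappa+1|\le2\ell+1$ for $0\le\lambda\le1$, from which it follows that $\zeta$ is real and that
\be
\zeta\ge\Big|\,\ell+{1\over2}-|\nu-1|\,\Big|.
\label{bound}
\ee
The argument of section {\bf II} therefore applies. The functions (\ref{gn}) multiplied by spin spherical harmonics are a complete set of particle eigenstates, and their energies are (\ref{levels}). As these grow without bound with $n$ and $\ell$, the particle spectrum is discrete and each level has finite multiplicity.

From (\ref{zeta}) and (\ref{bound}) one sees that a level equals $M$ if and only if $n=0$, $\kappa=\ell$, and $\ell\le\nu-{3\over2}$. In the minimal theory with $S>0$ the condition $\kappa=\ell$ means $j=\ell+S$. For $\nu\ge{3\over2}$ the zero point energy is therefore exactly zero, and the ground state degeneracy is
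$$\sum_{\ell=0}^{\Lambda}(2\ell+2S+1)=(\Lambda+1)(\Lambda+2S+1),\qquad \Lambda=\Big\lfloor{4M\over\omega}-{3\over2}\Big\rfloor.$$
A cutoff of this kind on the zero modes was noticed in \cite{QT} for the deformed spin one-half problem. It is to be noted that the Galilean degeneracy is infinite, since ${\cal E}$ vanishes for $n=0$, $j=\ell+S$, and every $\ell$. The value $2S+1$ quoted in \cite{Hagen} counts only the states with $\ell=0$.

To take the Galilean limit one restores $c$, so that $\nu=4Mc^2/\omega$ and $F=1+{\bf q}^2/4M^2c^2$. With $k=\ell-\kappa$, equation (\ref{zeta}) reads $\zeta^2=(\nu-\ell-{3\over2}+k)^2+k(2\ell+1-k)$. Hence for fixed quantum numbers
$$H_{n\ell jS}=Mc^2+{\cal E}+{{\cal E}^2+\omega^2k(2\ell+1-k)\over 8Mc^2}+O(c^{-4}),$$
which reproduces every Galilean level and gives its leading correction.

The limit holds for the dynamics as well. Up to a constant factor the map $\xi\to F^{1/4}\xi$ is unitary onto $L^2(d^3q)$, and it takes $H-Mc^2$ into
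$$H_c={{\bf q}^2\over 2M}-{1\over2}M\omega^2F^{1/2}\nabla_q\cdot F\nabla_qF^{1/2}-\omega F\Big[{3\over2}+\Big(1-{1\over\nu}\Big)\kappa\Big].$$
For smooth $f$ of compact support one has $H_cf\to H_Gf$ in norm as $c\to\infty$, and therefore
$$\big[(H_c-i)^{-1}-(H_G-i)^{-1}\big](H_G-i)f=(H_c-i)^{-1}(H_G-H_c)f\to0.$$
The vectors $(H_G-i)f$ are dense, because $H_G$ has a basis of Schwartz class eigenfunctions, each of which can be approximated by such $f$ in the graph norm. The resolvents thus converge strongly. By Trotter's theorem \cite{RS} it follows that $e^{-iH_ct}\to e^{-iH_Gt}$ strongly for every $t$.

Finally, equation (\ref{BW}) also has negative frequency solutions. These do not mix with the particle states, since every generator commutes with the sign of $P^0$. Their generators are those of (\ref{gens}) with the signs of $P^0$ and ${\bf K}$ reversed \cite{Foldy}. Now the boost in (\ref{gens}) can be written as
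$${\bf K}=iE\,\hat{\bf p}\,{\partial\over\partial|{\bf p}|}+{{\bf p}\times(E{\bf J}-M{\bf S})\over{\bf p}^2},$$
and the unitary operator $\exp(i\pi{\bf S}\cdot\hat{\bf p})$ reverses ${\bf p}\times{\bf S}$ while commuting with ${\bf p}$, ${\bf J}$, and $\partial/\partial|{\bf p}|$. After this transformation the negative frequency generators are again given by (\ref{gens}), but with $E=-({\bf p}^2+M^2)^{1/2}$. The identities (\ref{R0}), (\ref{Rpoly}), and (\ref{SLpoly}) are rational in $E$ and ${\bf p}$ and so remain valid. The region $F<0$ corresponds to $\theta=\pi/2-i\rho$ with $\rho>0$, the measure is proportional to $|w|^2d\rho$, and (\ref{T}) becomes
$$-T=-\partial_\rho^2-{\ell(\ell+1)\over\cosh^2\rho}+{\zeta^2-{1\over4}\over\sinh^2\rho}.$$
With the boundary condition $g\sim\rho^{\zeta+1/2}$ this operator is self-adjoint. It has the continuous spectrum $[0,\infty)$, together with an eigenvalue $-(\ell-\zeta-{1\over2}-2n)^2$ for each $n\ge0$ such that $\ell-\zeta-{1\over2}-2n>0$ \cite{Koorn}. The spectrum of $H$ in this sector is therefore the continuum $H\le-M$ and the levels
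$$H=-M+{\omega^2\over 8M}\Big(\ell-\zeta-{1\over2}-2n\Big)^2.$$
By (\ref{bound}) one has $\ell-\zeta-{1\over2}\le|\nu-1|-1<\nu$, so that these levels lie below $M$. All frequencies of (\ref{BW}) are thus real, and the two sectors never cross however large $\omega$ may be.

\section{V Conclusion}

The arbitrary spin Galilean oscillator has been shown to be the limit of an exactly solvable special relativistic theory. The latter is a Bargmann-Wigner equation with a differential interaction which leaves the constraints and the invariant scalar product of the free field unchanged. It retains the $1/S$ coefficient of the spin-orbit term and, for $\omega\le8M/3$, the exact absence of a zero point energy. The additional interaction terms anticipated in \cite{Hagen} are given explicitly by (\ref{H})--(\ref{SLpoly}). For $S\ge1$ some such terms are unavoidable in an interaction polynomial in the generators, since ${\bf S}\cdot{\bf L}$ alone is not of this form.

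Three limitations should be stated. The interaction is not linear in ${\bf r}$, and for spins one-half and one the theory shares only its Galilean limit with the Dirac and Duffin-Kemmer-Petiau oscillators. It contains higher spatial derivatives, and no claim is made that disturbances propagate within the light cone, a property which is known to fail even for the minimally coupled spin three-halves field \cite{VZ}. Lastly, the spectrum is purely discrete for particles but includes a continuum for antiparticles. Whether the two can be confined symmetrically for all spins without losing the exact solution remains open.

\end{document}
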